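\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{example}{\textbf{Example}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bp}{\bar p}
\newcommand{\co}{\operatorname{co}}
\renewcommand{\Pr}{\mathsf{P}}
\allowdisplaybreaks

\begin{document}
\title{A Simple Proof of the Capacity Theorem for Broadcast Channels with Two Deterministic State Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and El Gamal found the capacity region of the broadcast channel in which each receiver observes one of two functions of the input, chosen by a random state that the sender does not know. Their converse rests on the \emph{UV} outer bound and an optimization over its auxiliary random variables. We give a proof from first principles that has no auxiliary random variables. To bound $R_1+\lambda R_2$, we erase each output of the second receiver with probability $1-\lambda$ and couple what remains with the output of the first receiver. Fano's inequality and the chain rule then give the tight bound. We also derive the capacity region with a common message, and recover the converse of Tse and Yates for the layered erasure broadcast channel.
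\end{abstract}

\section{Introduction}
Let $f_1$ and $f_2$ be functions on a finite input alphabet $\mathcal X$, and write $A=f_1(X)$ and $B=f_2(X)$. The \emph{broadcast channel with two deterministic channel components} (BC-TDCS) has a state $S=(S_1,S_2)\in\{1,2\}^2$ and outputs
\[
Y_j=\begin{cases}A&\text{if }S_j=1,\\ B&\text{if }S_j=2,\end{cases}\qquad j=1,2.
\]
Here $\Pr\{S_j=1\}=p_j=1-\bp_j$, and the receivers are labeled so that $p_1\ge p_2$. The state is i.i.d.\ over time and independent of the messages. Both receivers see it and the sender does not. Receiver $j$ must recover a private message $M_j$ of rate $R_j$, and possibly a common message $M_0$ of rate $R_0$. The messages are independent and uniform. Codes, achievable rates, and the capacity region are defined as in~\cite{NIT} for the outputs $(Y_1,S)$ and $(Y_2,S)$, and all rates are nonnegative.

Kim and El Gamal determined the private message capacity region of this channel~\cite{KE14}, \cite[Theorem~1]{KE15} and then added the common message~\cite[Theorem~2]{KE15}. Their proof takes Marton's inner bound~\cite{Marton} and the \emph{UV} outer bound~\cite{NE} as given. The outer bound is itself proved by identifying auxiliary random variables through the Csisz\'ar sum identity, and they maximize over these variables in four ranges of the weight $\lambda$ in $R_1+\lambda R_2$. We know of no other proof. Marton's bound is not tight for every broadcast channel~\cite{HLL}, and the recent general characterization of Salek and Smith~\cite{SS} has auxiliary alphabets of unbounded size, so neither gives the region directly.

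In this paper we replace the outer bound and its evaluation by one comparison of entropies (Lemma~\ref{lem}). Suppose that each output of receiver~2 is kept with probability $\lambda$ and erased otherwise. At least a fraction $\lambda$ of the entropy survives. What survives can be coupled with the output of receiver~1 so that it contains something new only at a fraction
\begin{equation}\label{c}
c_\lambda=\max\{\lambda\bp_2-\bp_1,\,0\}
\end{equation}
of the times. At those times it shows $B$ while receiver~1 sees $A$. This gives
\begin{equation}\label{bound}
R_1+\lambda R_2\le\max_{p(x)}\big(p_1H(A)+\bp_1H(B)+c_\lambda H(B|A)\big),\qquad 0\le\lambda\le1,
\end{equation}
which is tight.

Both steps have precedents. The erasure step is a case of Shearer's inequality~\cite{CGFS}, and is akin to the entropy leakage lemma for binary fading links in~\cite{VMAZ}. Choosing a convenient joint distribution with the given marginals is the idea behind Sato's outer bound~\cite{Sato}, and it is applied to fading states in~\cite{VMAZ,Lin}. The closest argument is that of Tse and Yates~\cite{TY}, who also alter a channel according to the weight. They enhance one receiver until the channel is degraded, and then optimize the auxiliary random variable in the degraded capacity region. Our contribution is to combine erasure and coupling so that no such variable arises. The code we use is Marton's, and its analysis is standard.

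Section~\ref{sec:two} proves the private message theorem, assuming only textbook facts about entropy, typicality, convexity, and point-to-point coding. It also states the common message theorem, which is proved in the Appendix. Section~\ref{sec:more} applies the converse to more than two components.

\section{Deterministic channel state components}\label{sec:two}
For an input pmf $p(x)$, define two rate pairs $r=(r_1,r_2)$ and $r'=(r_1',r_2')$ by
\begin{align*}
r_1&=I(A;Y_1|S)=p_1H(A)+\bp_1I(A;B),& r_2&=I(B;Y_2|S)-I(A;B)=\bp_2H(B|A),\\
r_1'&=I(A;Y_1|S)-I(A;B)=p_1H(A|B),& r_2'&=I(B;Y_2|S)=p_2I(A;B)+\bp_2H(B).
\end{align*}
Let $\Pc$ consist of every $p(x)$ that maximizes $r_1+\lambda r_2$ for some $\lambda\in[\bp_1/\bp_2,1]$ or maximizes $\lambda r_1'+r_2'$ for some $\lambda\in[p_2/p_1,1]$, with $0/0$ read as $1$. (In~\cite{KE15} the second family is indexed by $\nu=1/\lambda$.) Let
\[
C_j=\max_{p(x)}I(X;Y_j|S)=\max_{p(x)}\big(p_jH(A)+\bp_jH(B)\big).
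\]

\begin{theorem}[Kim and El Gamal~\cite{KE14,KE15}]\label{thm1}
\textnormal{The private message capacity region $\Cr$ of the BC-TDCS equals
\[
\Rr=\co\big(\Rr_1\cup\{(C_1,0),(0,C_2)\}\big),
\]
where $\Rr_1$ is the union over $p(x)\in\Pc$ of the pentagons
\begin{align*}
R_1&\le I(A;Y_1|S),\\
R_2&\le I(B;Y_2|S),\\
R_1+R_2&\le I(A;Y_1|S)+I(B;Y_2|S)-I(A;B).
\end{align*}}
\end{theorem}

\begin{proof}
Exchanging the two receivers and the two components at once replaces $(A,B,p_1,p_2)$ by $(B,A,\bp_2,\bp_1)$. This preserves the assumption $p_1\ge p_2$ and the statement of the theorem, and it exchanges the roles of $r$ and $r'$. We use this symmetry in both parts of the proof.

\emph{Achievability.} The points $(C_1,0)$ and $(0,C_2)$ are in $\Cr$ by the channel coding theorem. Every point of a pentagon is dominated by a convex combination of its corners $r$ and $r'$. By time sharing and symmetry, it is enough to show that $r\in\Cr$ for every $p(x)$.

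We use the $\epsilon$-typical sets of~\cite[Chapter~2]{NIT} and the joint typicality lemma proved there. It says that, for a pmf $p(u,v)$, a sequence drawn i.i.d.\ from $p(v)$ is jointly $\epsilon$-typical with a given $u^n$ with probability at most $2^{-n(I(U;V)-\delta)}$, and with probability at least $2^{-n(I(U;V)+\delta)}$ if $u^n$ is $\epsilon/2$-typical and $n$ is large. Here $\delta\to0$ as $\epsilon\to0$.

Independently draw codewords $a^n(m_1)$, $m_1\in[1:2^{nR_1}]$, i.i.d.\ from $p(a)$, and $b^n(m_2,l)$, $m_2\in[1:2^{nR_2}]$, $l\in[1:2^{nL}]$, i.i.d.\ from $p(b)$. The encoder takes the first $l$ for which $a^n(m_1)$ and $b^n(m_2,l)$ are jointly $\epsilon$-typical. Each pair $(a_i,b_i)$ then has positive probability, so the encoder can send an $x_i$ with $f_1(x_i)=a_i$ and $f_2(x_i)=b_i$. If there is no such $l$, it sends a fixed sequence. Receiver $j$ looks for the unique $m_j$ that has a codeword jointly $2\epsilon$-typical with $(Y_j^n,S^n)$.

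The encoder finds an $l$ with probability tending to one if $L>I(A;B)+\delta$. The states are independent of the chosen codewords, so by the law of large numbers these codewords then pass the receivers' tests with probability tending to one. The codewords of all other messages are independent of the outputs and states. By the union bound, the probability that any of them passes tends to zero if $R_1<I(A;Y_1|S)-\delta$ and $R_2+L<I(B;Y_2|S)-\delta$. A receiver with zero rate has nothing to decode and needs no condition. Letting $\epsilon\to0$ gives $r\in\Cr$.

\emph{Converse.} The set $\Pc$ is compact, since a limit of maximizers is a maximizer for a limiting weight. Thus $\Rr$ is compact, convex, and closed under decreasing a rate. Such a set is cut out of the nonnegative orthant by its supporting half-spaces with positive normal vectors. By symmetry, it therefore suffices to show that for each achievable $(R_1,R_2)$ and $0\le\lambda\le1$, some point of $\Rr$ has weighted sum at least $R_1+\lambda R_2$. Write $A_i=f_1(X_i)$ and $B_i=f_2(X_i)$. We need the following lemma, which is proved below.

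\begin{lemma}\label{lem}
\textnormal{If $(M,X^n)$ is independent of $S^n$ and $0\le\lambda\le1$, then
\[
\lambda H(Y_2^n|M,S^n)\le H(Y_1^n|M,S^n)+c_\lambda\sum_{i=1}^nH(B_i|A_i).
\]}
\end{lemma}

By Fano's inequality, for some $\epsilon_n\to0$,
\begin{align}
n(R_1+\lambda R_2-\epsilon_n)&\le I(M_1;Y_1^n|S^n)+\lambda I(M_2;Y_2^n|M_1,S^n)\nonumber\\
&\le H(Y_1^n|S^n)-H(Y_1^n|M_1,S^n)+\lambda H(Y_2^n|M_1,S^n)\label{fano}\\
&\le\sum_{i=1}^n\big(p_1H(A_i)+\bp_1H(B_i)+c_\lambda H(B_i|A_i)\big),\nonumber
\end{align}
where the last step uses Lemma~\ref{lem} and subadditivity of entropy. This proves~\eqref{bound}.

If $c_\lambda=0$, the right side of~\eqref{bound} is $C_1$, the weighted sum of $(C_1,0)\in\Rr$. If $c_\lambda>0$, then $\lambda>\bp_1/\bp_2$ and the expression being maximized is
\begin{equation}\label{corner}
p_1H(A)+\bp_1H(B)+(\lambda\bp_2-\bp_1)H(B|A)=r_1+\lambda r_2.
\end{equation}
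A maximizing pmf belongs to $\Pc$ by definition, so its corner $r$ is in $\Rr$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem}]
Let $f_0$ be a constant function, representing an erasure. Let $T_1,\dots,T_n$ be i.i.d.\ states, independent of $(M,X^n)$, that take the values $0,1,2$ with probabilities $1-\lambda,\ \lambda p_2,\ \lambda\bp_2$. Put $Z_i=f_{T_i}(X_i)$ and
\[
h=H(Z^n|M,T^n)=\sum_{t^n}p(t^n)\,H\big(f_{t_1}(X_1),\dots,f_{t_n}(X_n)\,\big|\,M\big).
\]
The sum shows that $h$ does not depend on how $T^n$ is generated. It is also unchanged by conditioning on further states, as long as all the states together are independent of $(M,X^n)$. The same holds for $H(Y_j^n|M,S^n)=H(Y_j^n|M,S_j^n)$. We bound $h$ by generating $T^n$ in two ways.

\emph{Erasure.} Let $T_i=E_iS_{2i}$, where the $E_i$ are i.i.d.\ $\mathrm{Bern}(\lambda)$ and independent of everything else. Then $Z_i$ is $Y_{2i}$ if $E_i=1$ and is constant otherwise. Since $Z^{i-1}$ is a function of $(Y_2^{i-1},E^n)$, the chain rule gives
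\begin{equation}\label{erase}
h\ge\sum_{i=1}^nH(Z_i|Y_2^{i-1},M,S^n,E^n)=\lambda\sum_{i=1}^nH(Y_{2i}|Y_2^{i-1},M,S^n)=\lambda H(Y_2^n|M,S^n).
\end{equation}

\emph{Coupling.} Now generate each pair $(S_{1i},T_i)$ from one fresh uniform point of $[0,1)$. Set $S_{1i}=1$ on $[0,p_1)$ and $S_{1i}=2$ elsewhere. Set $T_i=1$ on $[0,\lambda p_2)$, $T_i=2$ on $[1-\lambda\bp_2,1)$, and $T_i=0$ in between. Then
\begin{equation}\label{couple}
h\le H(Y_1^n,Z^n|M,S_1^n,T^n)\le H(Y_1^n|M,S_1^n)+\sum_{i=1}^nH(Z_i|Y_{1i},S_{1i},T_i).
\end{equation}
Because $\lambda p_2\le p_1$, the symbol $Z_i$ is erased or equal to $Y_{1i}$ except on $[1-\lambda\bp_2,p_1)$. That interval has length $c_\lambda$, and on it $(Y_{1i},Z_i)=(A_i,B_i)$. Hence the $i$th term of the sum is $c_\lambda H(B_i|A_i)$, and the lemma follows from~\eqref{erase} and~\eqref{couple}.
\end{proof}

Lemma~\ref{lem} also yields the region with a common message.

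\begin{theorem}[Kim and El Gamal~\cite{KE15}]\label{thm2}
\textnormal{With a common message, the capacity region of the BC-TDCS is the convex hull $\Rr_0$ of the triples satisfying
\begin{equation}\label{common}
\begin{aligned}
R_0&\le\min_{j}I(U_0;Y_j|S),\\
R_0+R_j&\le I(U_0,U_j;Y_j|S),\qquad j=1,2,\\
R_0+R_1+R_2&\le\min_jI(U_0;Y_j|S)+I(U_1;Y_1|U_0,S)+I(U_2;Y_2|U_0,S)-I(U_1;U_2|U_0)
\end{aligned}
\end{equation}
for some $p(u_0,x)$ and some $(U_1,U_2)\in\{(X,\emptyset),(A,B),(\emptyset,X)\}$.}
\end{theorem}

The proof is given in the Appendix. Since the statement contains an auxiliary random variable $U_0$, that proof does use the Csisz\'ar sum identity, which takes one line to verify. It quotes Marton's inner bound for achievability but needs no outer bound from the literature.

\section{More than two channel state components}\label{sec:more}
The inequalities~\eqref{fano}, \eqref{erase}, and~\eqref{couple} do not depend on the number of components. Suppose that $S_j\in[0:k]$ and $Y_j=f_{S_j}(X)$, where $f_0$ is constant.

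\begin{proposition}\label{prop}
\textnormal{Let $0\le\lambda\le1$, and let $(S_1,T)$ have any joint pmf with the given $S_1$ marginal and with $\Pr\{T=t\}=\lambda\Pr\{S_2=t\}$ for $t\in[1:k]$. Every achievable pair satisfies
\[
R_1+\lambda R_2\le\max_{p(x)}H\big(f_{S_1}(X),f_T(X)\,\big|\,S_1,T\big),
\]
where $X$ is independent of $(S_1,T)$.}
\end{proposition}

\begin{proof}
Substitute~\eqref{erase} and~\eqref{couple}, with this coupling, into~\eqref{fano}. The result is at most $\sum_i\big(H(Y_{1i}|S_{1i})+H(Z_i|Y_{1i},S_{1i},T_i)\big)=\sum_iH(Y_{1i},Z_i|S_{1i},T_i)$.
\end{proof}

This is Sato's sum rate bound for the channel whose second output has been partly erased. We do not claim that it is always tight for $k>2$, but it is tight in the following case.

\begin{example}[Layered erasure broadcast channel~\cite{TY}]
\textnormal{Let $X\in\{0,1\}^k$, and let $f_t(X)$ be the first $t$ bits of $X$. Couple $S_1$ and $T$ as nondecreasing functions of one uniform random variable. The two outputs together contain $\max\{S_1,T\}$ bits, so
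\[
R_1+\lambda R_2\le\mathsf E\max\{S_1,T\}=\sum_{t=1}^k\max\big\{\Pr\{S_1\ge t\},\ \lambda\Pr\{S_2\ge t\}\big\}.
\]
The bound is attained by using bit $t$ as an erasure channel to the receiver with the larger term. Together with its mirror image, it gives the capacity region found by Tse and Yates.}
\end{example}

\section{Conclusion}
We proved the capacity theorem for the BC-TDCS by turning the weight $\lambda$ into an erasure probability and then coupling the states. The bound comes out in its final form, with only the input pmf left to optimize. The threshold $\bp_1/\bp_2$ in the theorem is the weight above which the partly erased receiver sees $B$ more often than receiver~1 does.

\appendices
\section{Proof of Theorem~\ref{thm2}}
Marton's inner bound with a common message~\cite{Marton,GP}, applied to the outputs $(Y_j,S)$, states that every triple satisfying~\eqref{common} for some $p(u_0,u_1,u_2,x)$ is in the capacity region. With time sharing, this gives achievability.

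For the three allowed choices of $(U_1,U_2)$, the bounds in~\eqref{common} depend only on $p(x)$, $H(A|U_0)$, $H(B|U_0)$, and $H(A,B|U_0)$. By the Fenchel--Eggleston--Carath\'eodory theorem~\cite[Appendices~A and~C]{NIT}, $|\mathcal X|+2$ values of $U_0$ suffice, so $\Rr_0$ is compact. As in Theorem~\ref{thm1}, for the converse we need only bound $\mu R_0+R_1+\lambda R_2$ by its maximum over $\Rr_0$ for $\mu\ge0$ and $0\le\lambda\le1$.

If $(R_0,R_1,R_2)$ is achievable, then $(R_0+R_1,R_2)\in\Cr$. Taking $U_0=\emptyset$ shows that $\{0\}\times\Rr\subseteq\Rr_0$, so Theorem~\ref{thm1} settles the case $\mu\le1$. Assume that $\mu>1$.

Let $Q$ be uniform on $[1:n]$ and independent of everything else, and let $X,Y_1,Y_2,S$ denote the symbols at time $Q$. Following~\cite{CK,NE}, let $N$ consist of $Q$, $Y_1^{Q-1}$, $Y_{2,Q+1}^n$, and the states at all times other than $Q$. Then $S$ is independent of $(M_0,M_1,N,X)$. For any function $M$ of the messages,
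\[
\Delta(M)=\tfrac1nH(Y_j^n|M,S^n)-H(Y_j|M,N,S)
\]
is the same for $j=1$ and $j=2$, because the sum
\[
n\big(H(Y_1|M,N,S)-H(Y_2|M,N,S)\big)=\sum_{i=1}^n\big(H(Y_1^i,Y_{2,i+1}^n|M,S^n)-H(Y_1^{i-1},Y_{2,i}^n|M,S^n)\big)
\]
telescopes to $H(Y_1^n|M,S^n)-H(Y_2^n|M,S^n)$. The chain rule for $j=1$ shows that $\Delta(M)\ge0$.

Put $U_0=(M_0,N)$. Fano's inequality gives, up to terms that vanish as $n\to\infty$,
\begin{align*}
R_0&\le\tfrac1nI(M_0;Y_j^n|S^n)\le I(U_0;Y_j|S)-\Delta(M_0),\qquad j=1,2,\\
R_1&\le\tfrac1nI(M_1;Y_1^n|M_0,S^n)=H(Y_1|U_0,S)-H(Y_1|M_1,U_0,S)+\Delta(M_0)-\Delta(M_0,M_1),\\
R_2&\le\tfrac1nH(Y_2^n|M_0,M_1,S^n)=H(Y_2|M_1,U_0,S)+\Delta(M_0,M_1).
\end{align*}
Add these with weights $\mu,1,\lambda$. The two $\Delta$ terms have coefficients $1-\mu$ and $\lambda-1$, so they can be dropped. Applying Lemma~\ref{lem} to a single letter, for each value of $U_0$, leaves
\[
\mu R_0+R_1+\lambda R_2\le\mu\rho+H(Y_1|U_0,S)+c_\lambda H(B|A,U_0)+o(1),\qquad\rho=\min_jI(U_0;Y_j|S).
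\]
Apart from the $o(1)$ term, the right side is the weighted sum of a point of $\Rr_0$. If $c_\lambda=0$, that point is $(\rho,\,I(X;Y_1|U_0,S),\,0)$, which satisfies~\eqref{common} with $(U_1,U_2)=(X,\emptyset)$. If $c_\lambda>0$, then by~\eqref{corner} conditioned on $U_0$ it is $(\rho,\,I(A;Y_1|U_0,S),\,\bp_2H(B|A,U_0))$, which satisfies~\eqref{common} with $(U_1,U_2)=(A,B)$. Letting $n\to\infty$ completes the proof.\hfill$\square$

\end{document}
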